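\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FP}{\mathbf{P}}
\newcommand{\LP}{\mathbb{P}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\tA}{\widetilde{\mathsf{A}}}
\newcommand{\tB}{\widetilde{\mathsf{B}}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\tw}{\widetilde{w}}
\newcommand{\tT}{\widetilde{\Theta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[The Boltzmann equation beyond the Navier--Stokes scaling]{Global solutions of the non-cutoff Boltzmann equation beyond the Navier--Stokes scaling}
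\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the non-cutoff Boltzmann equation with hard potentials near a Maxwellian in the whole space, for data of small amplitude and large Reynolds number. In $\R^d$, the perturbative theory in $L^1_k\cap L^p_k$ is limited by the exponent $p=d/(d-1)$, which is critical for the Navier--Stokes scaling. In $\R^2$ and $\R^2\times\T$ we prove global existence, stability and decay for all small data in a supercritical space, with $p<2$. The data may be ill prepared and have infinite energy, and their Reynolds number may grow like a power of the length scale. In $\R^3$ we show that the solenoidal velocity is the only obstruction. Irrotational data of supercritical size give global solutions, and stability of the Maxwellian at every finite Reynolds number is equivalent to global regularity of the incompressible Navier--Stokes equations for $H^1$ data. The proofs rest on showing that the slow moments of the kinetic solution solve a Navier--Stokes--Fourier system with a force that is small by a power of the Knudsen number.
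\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $x\in\R^d$ with $d=2$ or $3$, and let $v\in\R^3$. The Cauchy problem for the Boltzmann equation reads
\begin{equation}\label{eq:B}
\partial_tF+v\cdot\nabla_xF=Q(F,F),\qquad F(0,x,v)=F_0(x,v),
\end{equation}
where
\[
Q(G,F)(v)=\int_{\R^3}\int_{\mathbb S^2}B(v-v_*,\sigma)\,[G(v_*')F(v')-G(v_*)F(v)]\,d\sigma\,dv_*
\]
and $v',v_*'=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma$. If $d=2$, then $F$ does not depend on $x_3$. With $\cos\theta=\sigma\cdot(v-v_*)/|v-v_*|$ and $0<\theta\le\pi/2$, we assume throughout that
\begin{equation}\label{eq:kernel}
B=|v-v_*|^\gamma b(\cos\theta),\quad \sin\theta\,b(\cos\theta)\simeq\theta^{-1-2s},\quad 0<s<1,\quad -2s\le\gamma\le1 .
\end{equation}
Put $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $F=\mu+\mu^{1/2}f$. Then \eqref{eq:B} becomes
\begin{equation}\label{eq:f}
\partial_tf+v\cdot\nabla_xf+Lf=\Gamma(f,f),\qquad f(0)=f_0,
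\end{equation}
with $\Gamma(f,g)=\mu^{-1/2}Q(\mu^{1/2}f,\mu^{1/2}g)$ and $Lf=-\Gamma(\mu^{1/2},f)-\Gamma(f,\mu^{1/2})$.

We fix some norms before recalling the result from which we start. Let $X=L^2_v$, and let $Y$ be the dissipation space of \cite{AMUXY1}, with
\[
\|f\|_Y^2=\iiint B\Big\{\mu(v_*)|f(v')-f(v)|^2+|f(v_*)|^2|\mu^{1/2}(v')-\mu^{1/2}(v)|^2\Big\}\,d\sigma\,dv_*\,dv .
\]
Under \eqref{eq:kernel} we have $Y\subset X\subset Y'$. The Fourier transform is normalized by $f(x)=\int\hat f(k)e^{ik\cdot x}dk$, and a subscript $k$ indicates a norm of $\hat f$. For example, on a time interval $I$,
\[
\|f\|_{L^q_kL^2_IY}=\Big\|\Big(\int_I\|\hat f(t,k)\|_Y^2\,dt\Big)^{1/2}\Big\|_{L^q(dk)} .
\]
We abbreviate $\|f_0\|_{L^q_kX}$ to $\|f_0\|_{L^q_k}$. A \emph{solution} on $[0,T]$ is a real function $f$ with $\hat f\in L^1_k\big(C([0,T];X)\cap L^2(0,T;Y)\big)$ whose Fourier modes satisfy \eqref{eq:f} in the mild sense.

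On the torus, smallness in the Wiener norm $L^1_k$ gives a global solution, by Duan--Liu--Sakamoto--Strain \cite{DLSS}. In the whole space, Duan--Sakamoto--Ueda proved the following.

\begin{proposition}[\cite{DSU}]\label{prop:DSU}
Let $d=3$, $3/2<p\le\infty$ and $0<a<\frac32(1-\frac1p)$. If $F_0\ge0$ and $\|f_0\|_{L^1_k}+\|f_0\|_{L^p_k}$ is small enough, then \eqref{eq:f} has a unique global solution. It satisfies $\sup_t\|f(t)\|_{L^1_k}\le C\|f_0\|_{L^1_k}$ and $\|f(t)\|_{L^1_k}\le C(1+t)^{-a}$.
\end{proposition}

In dimension $d$ their method requires $p>d/(d-1)$. They ask how far the assumption on the $L^p_k$ norm can be weakened, and they suggest that the exponent $3/2$ reflects a relation with the existence theory of the Navier--Stokes equations. These are the questions studied here.

The exponent comes from scaling. If $f(t,x,v)=\eps g(\eps^2t,\eps x,v)$, then
\begin{equation}\label{eq:g}
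\partial_tg+\eps^{-1}v\cdot\nabla_xg+\eps^{-2}Lg=\eps^{-1}\Gamma(g,g),\qquad
\|f_0\|_{L^q_k}=\eps^{1-d+d/q}\|g_0\|_{L^q_k}.
\end{equation}
As $\eps\to0$, this equation leads to the incompressible Navier--Stokes--Fourier system \cite{BGL}. For $p\ge d/(d-1)$, smallness of $f_0$ in $L^1_k\cap L^p_k$ says that the Reynolds number is small at every scale. For $p<d/(d-1)$, any ball of $L^1_k\cap L^p_k$ around zero contains a rescaled copy of every profile $g_0$. A global theorem in such a space must therefore control fluid motions of arbitrarily large Reynolds number, at infinitely many scales.

A comparison of $g$ with a fluid solution by Gronwall's inequality loses an exponential of the Reynolds number, whereas only a power of $\eps$ is available to pay for it. In two dimensions we avoid this comparison. We use the energy and enstrophy cancellations directly on corrected moments of the kinetic solution, so that all losses are polynomial.

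We now review the closest earlier work. Global solutions near a Maxwellian without cutoff were first obtained in \cite{GS,AMUXY1}. For later results in the whole space, see \cite{Str,CG} and the critical Besov theory of \cite{LSX}. Bardos--Ukai \cite{BU} solved the cutoff version of \eqref{eq:g} globally for small $g_0$, uniformly in $\eps$. Cao--Carrapatoso \cite{CC} did so without cutoff in the spaces of \cite{DSU}.

For large $g_0$, Gallagher--Tristani \cite{GT} proved for hard spheres that the kinetic solution exists as long as the limiting fluid solution, provided $\eps$ is below a threshold depending on the datum. This gives global solutions in two dimensions. See \cite{GL,CGT} for other collision operators and lower regularity. In these works the profile, and hence the Reynolds number, is fixed as $\eps\to0$. Regimes in which the Reynolds number tends to infinity have been treated on finite time intervals, in the incompressible Euler limit \cite{SR,KL}. In one space dimension, Zhu \cite{Zhu} recently proved global well-posedness for hard spheres with large data, by a method specific to that dimension. To our knowledge, no global theory for strong solutions in a space that is supercritical at large scales has been available for $d\ge2$.

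\section{Main results}

Our first theorem passes the critical exponent $p=2$ in the plane. It also holds in the three-dimensional domain $\R^2\times\T$, where $k\in\R^2\times\Z$.

\begin{theorem}[Supercritical data in two dimensions]\label{thm:2d}
Let $x\in\R^2$ or $x\in\R^2\times\T$, and let
\[
\tfrac{199}{100}\le p<2,\qquad \tfrac52(2-p)<\beta\le\tfrac1{36}.
\]
There are $\delta_0,C>0$ such that, if $\|f_0\|_{L^1_k}+\|f_0\|_{L^p_k}\le\delta_0$, then \eqref{eq:f} has a unique global solution, and
\begin{equation}\label{eq:decay}
\|f(t)\|_{L^1_k}\le C\min\big\{\|f_0\|_{L^1_k},\,(1+t)^{-1/2}\big\}^{1-\beta},\qquad t\ge0 .
\end{equation}
If $F_0\ge0$, then $F\ge0$.
\end{theorem}

To state the results in $\R^3$, let $\LP$ be the Leray projection and let $\nu>0$ be the viscosity defined in \eqref{eq:coeff} below. Consider
\begin{equation}\label{eq:NS}
\partial_tu+\LP(u\cdot\nabla u)=\nu\Delta u,\qquad \dv u=0 .
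\end{equation}
For data in $L^2\cap L^\infty$, the solution of \eqref{eq:NS} always means the maximal mild solution that is locally bounded in time with values in $L^2\cap L^\infty$. It satisfies the energy equality, and its $L^\infty$ norm is unbounded if its lifespan is finite \cite{Leray}.

\begin{theorem}[Large Reynolds numbers in three dimensions]\label{thm:3d}
Let $d=3$. There are $m,C>0$ with the following property. Let $\eps>0$, $R\ge1$ and $\Lambda\ge0$, and suppose that
\begin{equation}\label{eq:data3}
\|f_0\|_{L^1_k}\le\eps,\qquad \eps\|f_0\|_{L^2_k}^2\le R .
\end{equation}
Suppose also that the solution of \eqref{eq:NS} with datum $\LP\int v\mu^{1/2}f_0\,dv$ is global, with
\[
\eps^{-1}\sup_{t\ge0}\|u(t)\|_{L^\infty}+\int_0^\infty\|u(t)\|_{L^\infty}^2\,dt\le\Lambda .
\]
If $\eps(2R)^me^{m\Lambda}\le1$, then \eqref{eq:f} has a unique global solution, and
\[
\|f\|_{L^1_kL^\infty_tX}\le C(R+\Lambda)^{10}\eps .
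\]
If the initial bulk velocity is irrotational, this applies with $\Lambda=0$ and $R=\frac12\eps^{-1/m}$ for all small $\eps$.
\end{theorem}

The parameter $R$ plays the role of the cube of a Reynolds number. The next theorem shows that a hypothesis on \eqref{eq:NS} cannot be avoided.

\begin{theorem}[Equivalence with Navier--Stokes regularity]\label{thm:equiv}
Let $d=3$. For each $R>0$, the following statements are equivalent.
\begin{itemize}
\item[$(\mathrm B_R)$] There are $\eps_0,C>0$ such that, for $0<\eps\le\eps_0$, every $F_0\ge0$ satisfying \eqref{eq:data3} gives a global solution of \eqref{eq:f} with $\sup_t\|f(t)\|_{L^1_k}\le C\eps$.
\item[$(\mathrm N_R)$] There is $C>0$ such that every divergence-free $u_0$ with $\|u_0\|_{L^1_k}\le1$ and $\|u_0\|_{L^2_k}^2\le R$ gives a global solution of \eqref{eq:NS} with $|u|\le C$.
\end{itemize}
Moreover, $(\mathrm B_R)$ holds for all $R$ if and only if every divergence-free $u_0\in H^1(\R^3)$ gives a global strong solution of \eqref{eq:NS}.
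\end{theorem}

We add three remarks. First, take $p=199/100$ in Theorem \ref{thm:2d}. For a datum $f_0=\mathrm{Ma}\,g_0(\mathrm{Kn}\,x,v)$ with Mach number $\mathrm{Ma}$ and Knudsen number $\mathrm{Kn}\le1$, the hypothesis holds if $\mathrm{Ma}\le c\,\mathrm{Kn}^{198/199}$. Here $c$ depends only on the norm of $g_0$. The Reynolds number $\mathrm{Ma}/\mathrm{Kn}$ can thus be a negative power of $\mathrm{Kn}$, and the solution is controlled for all time. By interpolation, the theorem also covers all data with
\[
\|f_0\|_{L^1_k}\big(1+\|f_0\|_{L^2_{x,v}}\big)^{198}\le c .
\]

Second, the data in Theorem \ref{thm:2d} need not have finite energy. They include Lamb--Oseen vortices of any circulation, if the core is wide enough. They also include data with $\|\hat f_0(k)\|_X\simeq\delta|k|^{-1-a}$ near $k=0$, for $0<a<1/199$ and small $\delta$. For these, the Reynolds number at length $\ell$ is of order $\delta\ell^a$, which is unbounded.

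Last, the results have limits. The value $199/100$ is not optimized, and we do not determine the true threshold. Soft potentials and $d=1$ are not treated. Theorem \ref{thm:equiv} does not decide whether $(\mathrm B_R)$ holds for large $R$.

The proofs have four ingredients.
\begin{enumerate}
\item[(a)] Suppose that the rescaled solution has size at most $K$, where $K$ may be a small negative power of $\eps$. The microscopic part and the frequencies above $N$ then contribute $O(K^2/N)$ to the nonlinear term. Here $N$ is a fixed negative power of $\eps$.
\item[(b)] Sound waves below frequency $N$ are small by Strichartz estimates. The use of dispersion in low Mach number limits goes back to \cite{DG,Dan}.
\item[(c)] By the moment method of \cite{BGL}, the remaining variables solve a forced Navier--Stokes--Fourier system. An $L^6_x$ bound for them controls the kinetic nonlinearity by a power of $K$ less than one.
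\item[(d)] In two dimensions, the datum is split into a part of finite energy and a part of very small amplitude, in the spirit of \cite{Cal,GP}. We renew the splitting on each time scale. The energies add from one scale to the next and so grow slowly.
\end{enumerate}

Below, $c$, $C$ and the constants implied by $\lesssim$ depend only on the kernel, and in Section \ref{sec:2d} also on $p$ and $\beta$, unless we say otherwise.

\section{A priori estimates in the fluid scaling}\label{sec:apriori}

\subsection{Linear and trilinear estimates}

Let $\FP$ be the orthogonal projection of $X$ onto $\ker L=\operatorname{span}\{1,v,|v|^2\}\mu^{1/2}$, and put $f^\perp=f-\FP f$. The symbol $(\cdot,\cdot)$ denotes the pairing in $v$. The operator $L:Y\to Y'$ is bounded and symmetric, and $\FP\Gamma(f,f)=0$. By \cite[Proposition 2.1]{AMUXY1} and \cite[Theorem 1.2]{AMUXY2},
\begin{equation}\label{eq:coll}
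(Lf,f)\ge c\|f^\perp\|_Y^2,\qquad \|\Gamma(f,g)\|_{Y'}\le C\|f\|_X\|g\|_Y .
\end{equation}
The inequalities of Minkowski and Young then give
\begin{equation}\label{eq:tri}
\|\Gamma(f,g)\|_{L^q_kL^2_IY'}\lesssim\|f\|_{L^{q_1}_kL^{r_1}_IX}\|g\|_{L^{q_2}_kL^{r_2}_IY}
\end{equation}
whenever $1+\frac1q=\frac1{q_1}+\frac1{q_2}$ and $\{r_1,r_2\}=\{2,\infty\}$.

Put $\omega_\eps(k)=|k|(1+\eps^2|k|^2)^{-1/2}$. The following linear estimate is known, and we recall its derivation in the Appendix.

\begin{lemma}\label{lem:lin}
Let $\partial_t\varphi+ik\cdot v\varphi+L\varphi=G$ on $I=[t_0,t_1]$, with $\FP G=0$. Then
\[
\|\varphi\|_{L^\infty_IX}+\|\varphi^\perp\|_{L^2_IY}+\omega_1(k)\|\FP\varphi\|_{L^2_IX}\lesssim\|\varphi(t_0)\|_X+\|G\|_{L^2_IY'} .
\]
If $G=0$, then $\|\varphi(t)\|_X\lesssim e^{-c\omega_1(k)^2(t-t_0)}\|\varphi(t_0)\|_X$.
\end{lemma}

For $0<\eps\le1$ and a bounded interval $I=[t_0,t_1]$, define
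\begin{gather*}
\CE_q(h)=\|h\|_{L^q_kL^\infty_IX}+\eps^{-1}\|h^\perp\|_{L^q_kL^2_IY}+\|\omega_\eps\FP h\|_{L^q_kL^2_IX},\\
\CE(h)=\CE_1(h)+\CE_2(h),\qquad \|G\|_{*,I}=\|G\|_{L^1_kL^2_IY'}+\|G\|_{L^2_kL^2_IY'} .
\end{gather*}
We omit $I$ when it is clear. For functions in the original variables we take $\eps=1$. After rescaling, Lemma \ref{lem:lin} says that
\begin{equation}\label{eq:lin}
\CE_q(h)\lesssim\|h(t_0)\|_{L^q_k}+\|G\|_{L^q_kL^2_IY'}
\end{equation}
if $\partial_th+\eps^{-1}v\cdot\nabla_xh+\eps^{-2}Lh=\eps^{-1}G$ and $\FP G=0$. Under the change of variables in \eqref{eq:g}, both $\CE_q(f)$ and $\|\Gamma(f,f)\|_{L^q_kL^2_tY'}$ equal $\eps^{1-d+d/q}$ times the corresponding quantities for $g$.

We also need local existence, which is proved in the Appendix.

\begin{lemma}\label{lem:local}
There is $\eps_*>0$ such that, if $(1+T)^{1/2}\|f_0\|_{L^1_k}\le\eps_*$, then \eqref{eq:f} has a unique solution on $[0,T]$. It satisfies $\CE_q(f)\lesssim\|f_0\|_{L^q_k}$ for $1\le q\le2$. If $F_0\ge0$, then $F\ge0$.
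\end{lemma}

For functions of $(t,x)$ alone, $\|\cdot\|_*$ is defined without $Y'$, and we set
\[
\CM(a)=\sum_{q=1,2}\big(\|a\|_{L^q_kL^\infty_I}+\|\nabla a\|_{L^q_kL^2_I}\big).
\]
Norms written $L^rL^{r'}$, without subscripts, are the usual ones of $L^r(I;L^{r'}(\R^d_x))$. We have
\begin{gather}
\|a\|_{L^\infty(L^2\cap L^\infty)}+\|\nabla a\|_{L^2(L^2\cap L^\infty)}\lesssim\CM(a),\qquad \|a\|_{L^2(L^2\cap L^\infty)}\lesssim\|a\|_*,\label{eq:emb}\\
\|a\|_{L^4L^4}^2\lesssim\|a\|_{L^\infty L^d}\|\nabla a\|_{L^2L^2}\lesssim\CM(a)^2,\label{eq:lady}\\
\|\mathbf 1_{|D|\ge M}(ab)\|_*\lesssim M^{-1}\CM(a)\CM(b).\label{eq:high}
\end{gather}
Here \eqref{eq:lady} follows from the Ladyzhenskaya and Sobolev inequalities. In \eqref{eq:high}, one factor has frequency at least $M/2$. We put that factor in $L^1_kL^2_I$ and the other in $L^q_kL^\infty_I$. Finally, if $\hat a$ and $\hat b$ are supported in $|k|\le2N$ with $N\ge1$, then Cauchy--Schwarz and Plancherel give
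\begin{equation}\label{eq:band}
\|ab\|_*\lesssim N^{d/2}\|a\|_{L^4L^4}\|b\|_{L^4L^4}.
\end{equation}

\subsection{Acoustic estimates}

For the rest of this section we put
\[
N=\eps^{-1/(6d+5)},\qquad S_N=\chi(|D|/N),
\]
where $\chi$ is smooth and nonincreasing, $\chi=1$ on $[0,1]$, and $\chi=0$ on $[2,\infty)$. We consider a real function $h$ on $I$ such that, for some $K\ge1$,
\begin{equation}\label{eq:h}
\begin{gathered}
\partial_th+\eps^{-1}v\cdot\nabla_xh+\eps^{-2}Lh=\eps^{-1}\big(\Gamma(h,h)+e\big),\\
\FP e=0,\qquad \CE(h)\le K,\qquad \|e\|_*\le K^2/N .
\end{gathered}
\end{equation}
Write $\FP h=\big(\rho+u\cdot v+\vartheta\frac{|v|^2-3}2\big)\mu^{1/2}$, and set
\[
\Pi=\rho+\vartheta,\qquad \Theta=\tfrac15(3\vartheta-2\rho),\qquad w=\LP u .
\]
We call $W=W[h]=(w,\Theta)$ the slow part and $V=(u-w,\Pi)$ the acoustic part. Note that $\vartheta=\Theta+\frac25\Pi$ and $\rho=-\Theta+\frac35\Pi$. Vector fields always have three components. If $d=2$, then $\partial_3=0$ and $\LP$ leaves the third component unchanged.

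The functions $\sA=(v\otimes v-\frac13|v|^2\mathrm{Id})\mu^{1/2}$ and $\sB=\frac12v(|v|^2-5)\mu^{1/2}$ are orthogonal to $\ker L$. In terms of them, the conservation laws are
\begin{equation}\label{eq:cons}
\begin{aligned}
&\eps\partial_tu+\nabla\Pi+\dv(\sA,h^\perp)=0,\\
&\eps\partial_t\Pi+\tfrac53\dv u+\tfrac23\dv(\sB,h^\perp)=0,\\
&\eps\partial_t\Theta+\tfrac25\dv(\sB,h^\perp)=0 .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:sound}
Under \eqref{eq:h}, $\|S_NV\|_{L^4L^4}\lesssim KN^{-1-d/2}$.
\end{lemma}

\begin{proof}
Let $c_0=\sqrt{5/3}$ and $\hat V_\pm=\hat\Pi\pm c_0\,k\cdot\hat u/|k|$. The components of $S_NV$ are linear combinations of $S_NV_\pm$ and their Riesz transforms. By \eqref{eq:cons} and \eqref{eq:h}, each of these functions $\psi$ satisfies
\[
\partial_t\psi\pm ic_0\eps^{-1}|D|\psi=|D|G,\qquad
\|\psi\|_{L^\infty L^2}+\|\nabla\psi\|_{L^2L^2}+\|G\|_{L^2L^2}\lesssim K .
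\]
Let $\psi_\lambda$ be the dyadic piece of $\psi$ at frequency $\lambda\lesssim N$. For $\phi$ with frequency comparable to $\lambda$ and $d\ge2$, the Strichartz estimate \cite{KT} reads
\[
\|e^{\pm ic_0t|D|/\eps}\phi\|_{L^4(\R;L^\infty)}\lesssim\eps^{1/4}\lambda^{d/2-1/4}\|\phi\|_{L^2}.
\]
Suppose first that $|I|\ge\lambda^{-2}$. Cut $I$ into intervals $I_j$ with lengths between $\lambda^{-2}$ and $2\lambda^{-2}$. Choose $t_j\in I_j$ with $\|\psi_\lambda(t_j)\|_{L^2}\le\lambda\|\psi_\lambda\|_{L^2(I_j;L^2)}$. Duhamel's formula from $t_j$ gives
\[
\|\psi_\lambda\|_{L^4(I_j;L^\infty)}\lesssim\eps^{1/4}\lambda^{d/2-1/4}\big(\|\nabla\psi\|_{L^2(I_j;L^2)}+\|G\|_{L^2(I_j;L^2)}\big).
\]
Since $\ell^2\subset\ell^4$, summation over $j$ yields $\|\psi_\lambda\|_{L^4L^\infty}\lesssim\eps^{1/4}\lambda^{d/2-1/4}K$. If $|I|<\lambda^{-2}$, the same bound follows from one application of Duhamel's formula and the $L^\infty L^2$ bound.

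We also have $\|\psi_\lambda\|_{L^4L^2}\lesssim\lambda^{-1/2}K$. By interpolation,
\[
\|\psi_\lambda\|_{L^4L^4}\lesssim\eps^{1/8}\lambda^{(2d-3)/8}K .
\]
The sum over dyadic $\lambda\lesssim N$ is at most $C\eps^{1/8}N^{(2d-3)/8}K=CKN^{-1-d/2}$.
\end{proof}

\subsection{Macroscopic estimates}

Let $\tA=L^{-1}\sA$ and $\tB=L^{-1}\sB$, taken in $Y\cap(\ker L)^\perp$. It is a standard consequence of the weighted coercivity of $L$ (see \cite{GS}) that $|v|\tA$ and $|v|\tB$ belong to $X$. By isotropy there are $\nu,\kappa>0$ with
\begin{equation}\label{eq:coeff}
(\tA_{ij},\sA_{lm})=\nu\big(\delta_{il}\delta_{jm}+\delta_{im}\delta_{jl}-\tfrac23\delta_{ij}\delta_{lm}\big),\qquad(\tB_i,\sB_j)=\tfrac52\kappa\delta_{ij}.
\end{equation}
We have $(v\cdot\nabla\FP h)^\perp=\sA:\nabla u+\sB\cdot\nabla\vartheta$. Differentiating $Q(M,M)=0$ twice along the Maxwellians $M$ gives $\Gamma(\FP h,\FP h)=\frac12L(\mu^{-1/2}(\FP h)^2)$. Hence, as in \cite{BGL},
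\begin{equation}\label{eq:quad}
(\tA,\Gamma(\FP h,\FP h))=u\otimes u-\tfrac13|u|^2\mathrm{Id},\qquad(\tB,\Gamma(\FP h,\FP h))=\tfrac52u\vartheta .
\end{equation}

\begin{proposition}\label{prop:red}
Assume \eqref{eq:h}. There is a real field $\tW=(\tw,\tT)$, with $\dv\tw=0$ and Fourier support in $|k|\le2N$, such that
\begin{equation}\label{eq:close}
\CM(\tW)\lesssim K,\qquad \CM(\tW-S_NW)\lesssim\eps NK,
\end{equation}
and
\begin{equation}\label{eq:NSF}
\begin{aligned}
\partial_t\tw+\LP(\tw\cdot\nabla\tw)-\nu\Delta\tw&=\LP\dv H_1,\\
\partial_t\tT+\tw\cdot\nabla\tT-\kappa\Delta\tT&=\dv H_2,
\end{aligned}
\end{equation}
where $H=(H_1,H_2)$ satisfies $\|H\|_*\lesssim K^2/N$. Moreover, for every interval $J\subset I$,
\begin{equation}\label{eq:back}
\|\Gamma(h,h)\|_{*,J}\lesssim\|\tW\otimes\tW\|_{*,J}+K^2/N .
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: High frequencies and the microscopic part.}
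Put $h_N=S_N\FP h$ and $h^\sharp=h-h_N$. Since $\omega_\eps\gtrsim N$ for $|k|\ge N$, we have
\[
\|h^\sharp\|_{L^1_kL^2_IY}\lesssim(\eps+N^{-1})K\lesssim K/N .
\]
Write $\Gamma(h,h)-\Gamma(h_N,h_N)=\Gamma(h,h^\sharp)+\Gamma(h^\sharp,h_N)$. We apply \eqref{eq:tri} to both terms with $h^\sharp$ in $L^1_kL^2_I$. Since $Y\subset X$ and the two norms are equivalent on $\ker L$, we obtain
\begin{equation}\label{eq:step1}
\|\Gamma(h,h)-\Gamma(h_N,h_N)\|_*\lesssim K^2/N .
\end{equation}

\textbf{Step 2: Corrected moments.}
By \eqref{eq:h},
\[
\eps^{-1}(\sA,h^\perp)=\big(\tA,\ \Gamma(h,h)+e-v\cdot\nabla h-\eps\partial_th\big),
\]
and likewise for $\sB$. We insert these identities into \eqref{eq:cons}. The equation for $\Theta$ then contains $\kappa\Delta\vartheta=\kappa\Delta\Theta+\frac25\kappa\Delta\Pi$. The last term is eliminated by the identity $\Delta\Pi=-\eps\partial_t\dv u-\dv\dv(\sA,h^\perp)$. Thus the fields
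\[
\tw=S_N\big[w-\eps\LP\dv(\tA,h)\big],\qquad
\tT=S_N\big[\Theta-\tfrac25\eps\dv\big((\tB,h)-\kappa u\big)\big]
\]
satisfy
\begin{align*}
\partial_t\tw-\nu\Delta\tw&=-S_N\LP\dv\big(\tA,\ \Gamma(h,h)+e-v\cdot\nabla h^\perp\big),\\
\partial_t\tT-\kappa\Delta\tT&=-\tfrac25S_N\dv\Big[\big(\tB,\ \Gamma(h,h)+e-v\cdot\nabla h^\perp\big)+\kappa\dv(\sA,h^\perp)\Big].
\end{align*}
For $|k|\le2N$ we have $|k|\|\hat h\|_X\lesssim\omega_\eps\|\FP\hat h\|_X+\eps^{-1}\|\hat h^\perp\|_Y$. The Fourier transform of $\tW-S_NW$ is bounded by $C\eps N\|\hat h\|_X$. This proves \eqref{eq:close}.

Under the outer divergence, the terms containing derivatives of $h^\perp$ are $O(\eps NK)$ in $\|\cdot\|_*$, and those containing $e$ are $O(K^2/N)$. We put them into $H$. By \eqref{eq:step1}, we may also replace $\Gamma(h,h)$ by $\Gamma(h_N,h_N)$.

\textbf{Step 3: The quadratic terms.}
The coefficients of $h_N$ are $S_N(\rho,u,\vartheta)$. By Lemma \ref{lem:sound}, \eqref{eq:lady} and \eqref{eq:close}, they differ from $(-\tT,\tw,\tT)$ by $O(KN^{-1-d/2})$ in $L^4L^4$. Both fields are $O(K)$ in that space. By \eqref{eq:band}, each product of two coefficients of $h_N$ differs from the corresponding product for $(-\tT,\tw,\tT)$ by $O(K^2/N)$ in $\|\cdot\|_*$.

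Now $\Gamma(h_N,h_N)$ is a finite sum of such products multiplied by fixed elements of $Y'$. With \eqref{eq:step1}, this gives \eqref{eq:back}. By \eqref{eq:quad}, the remaining terms in Step 2 are $-S_N\LP\dv(\tw\otimes\tw)$ and $-S_N\dv(\tw\tT)$, up to admissible errors. By \eqref{eq:high}, removing $S_N$ from these terms adds $O(K^2/N)$ to $H$. This proves \eqref{eq:NSF}.
\end{proof}

The field $\tW$ is smooth in $x$ and has finite energy, so the usual energy estimates apply to \eqref{eq:NSF}. For $t'\le t$ in $I$, they give
\begin{gather}
\|\tW(t)\|_{L^2}^2+c\int_{t'}^t\|\nabla\tW\|_{L^2}^2\,d\tau\le\|\tW(t')\|_{L^2}^2+C\|H\|_*^2,\label{eq:energy}\\
\|\tT(t)\|_{L^6}^2\le\|\tT(t')\|_{L^6}^2+C\|H\|_*^2 .\label{eq:L6}
\end{gather}
For \eqref{eq:L6}, multiply the second equation by $\tT^5$ to get $\frac d{dt}\|\tT\|_{L^6}^6\lesssim\int\tT^4|H_2|^2dx$. Then use H\"older's inequality and \eqref{eq:emb}.

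The next lemma bounds the right-hand side of \eqref{eq:back} sublinearly in $K$.

\begin{lemma}\label{lem:prod}
Let $1\le E\le K$. Suppose that, on an interval $J$,
\[
\CM(a)\le K,\qquad \|a\|_{L^\infty(L^2\cap L^6)}+\|\nabla a\|_{L^2L^2}\le E .
\]
Then
\[
\|a\otimes a\|_{*,J}\lesssim
\begin{cases}
E^{5/3}K^{1/3}\sqrt{\log(2K)},&d=2,\\
E^{10/9}K^{8/9},&d=3 .
\end{cases}
\]
\end{lemma}

\begin{proof}
By \eqref{eq:emb} and interpolation, $\|\nabla a\|_{L^2L^3}\lesssim E^{2/3}K^{1/3}$. Together with the first inequality in \eqref{eq:lady}, this gives
\[
\|a\otimes a\|_{L^2H^1}\lesssim Z:=E^{5/3}K^{1/3}.
\]
For $M\ge1$, we use Cauchy--Schwarz on $|k|\le M$ and \eqref{eq:high} on the complement:
\[
\|a\otimes a\|_*\lesssim Z\Big(\int_{|k|\le M}\frac{dk}{1+|k|^2}\Big)^{1/2}+\frac{K^2}M .
\]
Take $M=K^2$ if $d=2$, and $M=(K^2/Z)^{2/3}$ if $d=3$.
\end{proof}

\section{A priori estimates for the two-dimensional case}\label{sec:2d}

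\subsection{Enstrophy estimates}

In the plane, the $L^6$ norm required in Lemma \ref{lem:prod} is controlled linearly by the energy.

\begin{lemma}\label{lem:enst}
Let $d=2$, and let $\tW$ be as in Proposition \ref{prop:red} on $I=[\frac14,t_1]$, with $1\le t_1\le4$. Suppose that $\|H\|_*\le1$ and $\|\tW(\frac14)\|_{L^2}\le E$, where $E\ge1$. Then
\[
\|\tW\|_{L^\infty L^2}+\|\nabla\tW\|_{L^2L^2}+\sup_{1\le t\le t_1}\|\tW(t)\|_{L^6}\lesssim E .
\]
\end{lemma}

\begin{proof}
The first two terms are bounded by \eqref{eq:energy}. The horizontal velocity $w'=(\tw_1,\tw_2)$ solves the planar Navier--Stokes equations with a force in divergence form. Let $\zeta$ solve the Stokes equations with the same force and $\zeta(\frac14)=0$. The energy estimate for each Fourier mode gives $\CM(\zeta)\lesssim1$. The difference $y=w'-\zeta$ satisfies
\[
\partial_ty+\LP(y\cdot\nabla y)-\nu\Delta y=-\LP(\zeta\cdot\nabla w'+y\cdot\nabla\zeta).
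\]
By \eqref{eq:emb}, the $L^2L^2$ norm of the right-hand side is at most
\[
\|\zeta\|_{L^\infty L^\infty}\|\nabla w'\|_{L^2L^2}+\|y\|_{L^\infty L^2}\|\nabla\zeta\|_{L^2L^\infty}\lesssim E .
\]
Choose $t'\in[\frac14,1]$ with $\|\tW(t')\|_{H^1}+\|y(t')\|_{H^1}\lesssim E$. For a planar divergence-free field, $\int(y\cdot\nabla y)\cdot\Delta y\,dx=0$. Testing the equation with $-\Delta y$ therefore gives $\|y(t)\|_{H^1}\lesssim E$ for $t\ge t'$. Hence $\|w'(t)\|_{L^6}\lesssim E$ for such $t$.

The component $\tw_3$ solves an equation of the same form as $\tT$. Both are bounded in $L^6$ by \eqref{eq:L6}, starting from time $t'$.
\end{proof}

\subsection{Estimates on successive time scales}

\begin{proof}[Proof of Theorem \ref{thm:2d}]
We first work in $\R^2$. Put $\eta=2-p$, $I_0=[0,4]$, and $I_n=[4^n,4^{n+1}]$ for $n\ge1$. For a solution on $[0,T]$, define
\[
\gamma_n(k)=\|\widehat{\Gamma(f,f)}(k)\|_{L^2(I_n\cap[0,T];Y')},\qquad
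G_n(T)=2^n\|\gamma_n\|_{L^1}+\|\gamma_n\|_{L^2}.
\]
Lemma \ref{lem:local} propagates the $L^{4/3}_k$ norm. By \eqref{eq:tri} with $q_1=q_2=4/3$ and dominated convergence, $G_n(T)$ is then finite and continuous in $T$. We make the a priori assumption
\begin{equation}\label{eq:boot}
G_n(T)\le2^{\beta n}\qquad\text{for all }n\ge0 .
\end{equation}

A large integer $n_0$ will be fixed below, and no implied constant depends on it. Given $n_0$, we take $\delta_0\le1$ so small that Lemma \ref{lem:local} applies on $[0,4^{n_0+1}]$ and $\sum_{n\le n_0}G_n\le\frac12$. It remains to improve \eqref{eq:boot} for $n>n_0$.

\medskip
\noindent\textbf{Step 1: Splitting the datum.}
Let $n\ge n_0$ with $4^n\le T$. Write $f_0=f_0^n+z_0^n$, where $\hat z_0^n$ is the restriction of $\hat f_0$ to the set $\{k:\|\hat f_0(k)\|_X>4^n\}$. This set is symmetric, so both parts are real. Since $\|f_0\|_{L^p_k}\le1$,
\begin{equation}\label{eq:split}
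\|f_0^n\|_{L^2_k}\le2^{\eta n},\qquad \|z_0^n\|_{L^q_k}\le4^{-n(p/q-1)}\quad(1\le q\le p).
\end{equation}
Let $z_n$ solve the linearized equation with datum $z_0^n$, and put $h_n=f-z_n$. Then $h_n$ solves the linear equation with datum $f_0^n$ and source $\Gamma(f,f)$. At time $t_*=4^{n-1}$, Lemma \ref{lem:lin} gives
\[
\|\hat h_n(t_*,k)\|_X\lesssim e^{-c\omega_1^2t_*}\|\hat f_0^n(k)\|_X+\sum_{j\le n-2}e^{-c\omega_1^2(t_*-4^{j+1})}\gamma_j(k).
\]
For $j\le n-3$ we have $t_*-4^{j+1}\gtrsim4^n$. Separating $|k|\le1$ from $|k|>1$, we also have
\[
\|e^{-c\omega_1^24^n}\phi\|_{L^1}\lesssim2^{-n}\big(\|\phi\|_{L^2}+\|\phi\|_{L^1}\big)
\]
for any function $\phi(k)$. For $j=n-2$ we use \eqref{eq:boot} directly. Since $\eta<\beta$, summing the geometric series gives
\begin{equation}\label{eq:start}
2^n\|h_n(t_*)\|_{L^1_k}+\|h_n(t_*)\|_{L^2_k}\lesssim2^{\beta n}.
\end{equation}

\medskip
\noindent\textbf{Step 2: Reduction to the fluid system.}
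Take $\eps=2^{-n}$, so that $N=2^{n/17}$. Let $g,h,z$ be the rescalings of $f,h_n,z_n$ as in \eqref{eq:g}, considered on
\[
I=[\tfrac14,t_1],\qquad t_1=\min\{4,4^{-n}T\}.
\]
By \eqref{eq:lin}, \eqref{eq:boot} and \eqref{eq:start}, we have $\CE(h)\lesssim2^{\beta n}$. By \eqref{eq:split} and the scaling in \eqref{eq:g},
\[
\CE_1(z)\lesssim\eps^{1-2\eta},\qquad \CE_{4/3}(z)\lesssim\eps^{(1-3\eta)/2}.
\]
Since $|I|\le4$, the $L^q_kL^2_IY$ norm is bounded by $C\CE_q$. So \eqref{eq:tri} shows that
\[
e:=\Gamma(g,g)-\Gamma(h,h)=\Gamma(z,h)+\Gamma(h,z)+\Gamma(z,z)
\]
satisfies $\|e\|_*\lesssim\eps^{1/4}2^{\beta n}$. For the $L^2_k$ norm of the last term we used $q_1=q_2=4/3$.

Thus \eqref{eq:h} holds with $K=C2^{\beta n}$. Since $2\beta\le\frac1{18}<\frac1{17}$, we have $K^2/N\to0$ as $n\to\infty$. For large $n_0$, Proposition \ref{prop:red} therefore provides $\tW$ with
\begin{equation}\label{eq:small}
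\|H\|_*\le1,\qquad \|\tW-S_NW[h]\|_{L^\infty L^2}\le1 .
\end{equation}
The bounds for $\CE_1(h)$ and $\CE_1(z)$ also give
\begin{equation}\label{eq:amp}
\|f(t)\|_{L^1_k}\lesssim2^{-(1-\beta)n},\qquad t\in I_n\cap[0,T].
\end{equation}

\medskip
\noindent\textbf{Step 3: Growth of the energy.}
In the original variables, $S_N$ becomes $\Sigma_n=\chi(2^{16n/17}|D|)$. Put
\[
a_n=\|\Sigma_nW[h_n](4^{n-1})\|_{L^2_x}.
\]
The $L^2_x$ norm is invariant under \eqref{eq:g} when $d=2$. Applying \eqref{eq:energy} between the rescaled times $\frac14$ and $1$, and using \eqref{eq:small}, we find
\[
\|\Sigma_nW[h_n](4^n)\|_{L^2_x}\le a_n+C .
\]
The symbol of $\Sigma_{n+1}$ is at most that of $\Sigma_n$. Moreover, $h_{n+1}-h_n$ solves the linearized equation with datum $f_0^{n+1}-f_0^n$, whose $L^2_k$ norm is $O(2^{\eta n})$. Therefore
\[
a_{n+1}\le a_n+C2^{\eta n}.
\]
The choice of $\delta_0$, together with \eqref{eq:split} and Lemma \ref{lem:lin}, gives $a_{n_0}\lesssim2^{\eta n_0}$. Hence $a_n\lesssim2^{\eta n}$ for all $n$ under consideration.

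\medskip
\noindent\textbf{Step 4: Closing the a priori assumption.}
Lemma \ref{lem:enst} applies with $E=C2^{\eta n}$. We use Lemma \ref{lem:prod} on $J=[1,t_1]$, enlarging $K$ by a constant factor if necessary. With \eqref{eq:back}, this yields
\[
G_n(T)=\|\Gamma(g,g)\|_{*,J}\lesssim1+\sqrt n\;2^{(5\eta+\beta)n/3}.
\]
Since $5\eta<2\beta$, we can fix $n_0$ so large that $G_n(T)\le\frac122^{\beta n}$ for all $n\ge n_0$. We also require the right-hand side of \eqref{eq:amp}, including its constant, to be below $\eps_*/2$ for $n\ge n_0$. Lemma \ref{lem:local} then extends the solution beyond $T$. By continuity, the solution is global and \eqref{eq:boot} holds for all $T$. Uniqueness and non-negativity follow from Lemma \ref{lem:local}.

Estimate \eqref{eq:amp} and the local bound on $[0,4^{n_0+1}]$ give
\[
\|f(t)\|_{L^1_k}\le C(1+t)^{-(1-\beta)/2}.
\]
As long as $(1+t)^{1/2}\|f_0\|_{L^1_k}\le\eps_*$, Lemma \ref{lem:local} gives $\|f(t)\|_{L^1_k}\lesssim\|f_0\|_{L^1_k}$. These two bounds imply \eqref{eq:decay}.

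Finally, consider $\R^2\times\T$, with counting measure in $k_3$. The scaling of the norms is that of $d=2$, and \eqref{eq:tri} is unchanged. The modes with $k_3\ne0$ have $|k|\ge1$, so they decay exponentially in Step 1. After rescaling they have $|k|\ge\eps^{-1}\ge2N$, so they belong entirely to $h^\sharp$ in Proposition \ref{prop:red}. Thus $S_NV$ and $\tW$ are functions on $\R^2$, and the proof is the same.
\end{proof}

\section{A priori estimates for the three-dimensional case}

In this section $d=3$ and $N=\eps^{-1/23}$. We work with the rescaled solution $g$ of \eqref{eq:g}. Condition \eqref{eq:data3} becomes
\[
\|g_0\|_{L^1_k}\le1,\qquad \|g_0\|_{L^2_k}^2\le R .
\]

\subsection{Comparison with a Navier--Stokes flow}

Let $\bar u$ solve \eqref{eq:NS} on $I=[0,T]$. Let $\tw$ be as in Proposition \ref{prop:red}, and let $\zeta$ be a divergence-free solution of $\partial_t\zeta=\nu\Delta\zeta$. Then $y=\tw-\bar u+\zeta$ satisfies
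\[
\partial_ty-\nu\Delta y+\LP(\tw\cdot\nabla y+y\cdot\nabla\bar u)=\LP(\dv H_1+\tw\cdot\nabla\zeta+\zeta\cdot\nabla\bar u).
\]
The right-hand side is in divergence form, and
\[
\Big|\int(y\cdot\nabla\bar u)\cdot y\,dx\Big|\le\|\bar u\|_{L^\infty}\|y\|_{L^2}\|\nabla y\|_{L^2}.
\]
Gronwall's inequality therefore gives
\begin{multline}\label{eq:stab}
\|y\|_{L^\infty L^2}\lesssim\exp\big(C\|\bar u\|_{L^2L^\infty}^2\big)\\
\times\Big(\|y(0)\|_{L^2}+\|H\|_*+\big(\|\tw\|_{L^\infty L^\infty}+\|\bar u\|_{L^\infty L^\infty}\big)\|\zeta\|_{L^2L^2}\Big).
\end{multline}

\begin{proof}[Proof of Theorem \ref{thm:3d}]
The rescaled fluid solution $\bar u(t,x)=\eps^{-1}u(\eps^{-2}t,\eps^{-1}x)$ solves \eqref{eq:NS} with datum $\bar u_0=\LP(g_0,v\mu^{1/2})$. It satisfies
\[
\|\bar u\|_{L^\infty L^\infty}+\|\bar u\|_{L^2L^\infty}^2\le\Lambda,\qquad \|\bar u\|_{L^\infty L^2}\lesssim R .
\]
Put $K_0=C_*(R+\Lambda)^{10}$, with $C_*\ge1$ to be chosen. Assume a priori that
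\begin{equation}\label{eq:boot3}
\|\Gamma(g,g)\|_{*,[0,T]}\le K_0 .
\end{equation}
By \eqref{eq:lin}, condition \eqref{eq:h} holds for $h=g$, with $e=0$ and $K=CK_0$. Let $\tW$ be given by Proposition \ref{prop:red}, and take $\zeta=e^{\nu t\Delta}(1-S_N)\bar u_0$. Then
\[
\|\zeta\|_{L^2L^2}\lesssim R/N,\qquad \|\zeta\|_{L^\infty L^6}\lesssim R,\qquad \|y(0)\|_{L^2}\lesssim\eps NK .
\]
Estimate \eqref{eq:stab} gives $\|y\|_{L^\infty L^2}\lesssim e^{C\Lambda}K^2/N$. Since also $\|y\|_{L^\infty L^\infty}\lesssim K$, interpolation yields
\[
\|y\|_{L^\infty L^6}^3\lesssim e^{C\Lambda}K^4/N .
\]
If $m$ is large in terms of $C_*$, the hypothesis on $\eps$ gives $e^{C\Lambda}K^4/N\le1$. This also makes $\|H\|_*$ and $\CM(\tW-S_NW)$ of order at most one.

It follows that $\|\tw\|_{L^\infty L^6}\lesssim R+\Lambda$. By \eqref{eq:energy} and \eqref{eq:L6}, the field $\tW$ satisfies the hypothesis of Lemma \ref{lem:prod} with $E=C(R+\Lambda)$, where $C$ is independent of $C_*$. Hence \eqref{eq:back} gives
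\[
\|\Gamma(g,g)\|_{*,[0,T]}\le C(R+\Lambda)^{10/9}K_0^{8/9}+C\le2CC_*^{-1/9}K_0 .
\]
We fix $C_*$ so that the last quantity is at most $K_0/2$, and then fix $m$.

Enlarging $m$, we may also assume that $\|f(t)\|_{L^1_k}\le\eps K\le\eps_*/2$. Lemma \ref{lem:local} and continuity then show that the solution is global and that \eqref{eq:boot3} holds for all $T$. The bound $\CE(g)\le K$ is the stated estimate.
\end{proof}

\subsection{Equivalence with Navier--Stokes regularity}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
\textbf{Step 1: $(\mathrm N_R)$ implies $(\mathrm B_R)$.}
The functions $v_i\mu^{1/2}$ are orthonormal. So $\bar u_0=\LP(g_0,v\mu^{1/2})$ satisfies $|\widehat{\bar u_0}(k)|\le\|\hat g_0(k)\|_X$, and it is admissible in $(\mathrm N_R)$. The corresponding solution $\bar u$ is bounded by a constant $C_R$. By the energy equality, $\|\bar u\cdot\nabla\bar u\|_{L^2L^2}\le C_R$ on $[0,\infty)$.

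Write $\bar u=e^{\nu t\Delta}\bar u_0+u_1$. The energy estimates for the heat equation give
\[
\|\nabla u_1\|_{L^2L^2}+\|\Delta u_1\|_{L^2L^2}\le C_R .
\]
By Agmon's inequality, $\|u_1\|_{L^2L^\infty}\le C_R$. Moreover,
\[
\|e^{\nu t\Delta}\bar u_0\|_{L^2L^\infty}\lesssim\int_{\R^3}|k|^{-1}|\widehat{\bar u_0}(k)|\,dk\lesssim1+R^{1/2}.
\]
Thus Theorem \ref{thm:3d} applies, with $\max\{R,1\}$ in place of $R$ and with $\Lambda$ depending only on $R$. This proves $(\mathrm B_R)$.

\medskip
\noindent\textbf{Step 2: $(\mathrm B_R)$ implies $(\mathrm N_R)$.}
Let $u_0$ be admissible in $(\mathrm N_R)$. Let $\bar u$ be its solution, with lifespan $T^*$. Take
\[
g_0=u_0(x)\cdot v\,\mu^{1/2}\,\mathbf 1_{|v|\le1/\eps}.
\]
Since $|u_0|\le1$, the corresponding $F_0$ is non-negative, and \eqref{eq:data3} holds. By $(\mathrm B_R)$, the solution $g$ is global and $\|g(t)\|_{L^1_k}\le C_1$ for a constant $C_1=C_1(R)$.

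Fix $T<T^*$. For small $\eps$, Lemma \ref{lem:local} applies on every interval of rescaled length $c/C_1^2$. Iterating it gives $\CE(g)\le K$ on $[0,T]$, with $K$ independent of $\eps$. Proposition \ref{prop:red} then provides $\tw$ such that, as $\eps\to0$,
\[
\|H\|_*\to0,\qquad \tw(0)\to u_0\ \text{ in }L^2,\qquad |\tw|\le C_1+o(1).
\]
By \eqref{eq:stab} with $\zeta=0$, we have $\tw\to\bar u$ in $L^\infty(0,T;L^2)$. Hence $|\bar u|\le C_1$ on $[0,T]$. Since $T<T^*$ was arbitrary, $T^*=\infty$ and $(\mathrm N_R)$ follows.

\medskip
\noindent\textbf{Step 3: All values of $R$.}
Suppose that $(\mathrm N_R)$ holds for all $R$. At small positive times, a local strong solution with datum in $H^1$ belongs to $H^2\subset L^1_k\cap L^2_k$. After a Navier--Stokes rescaling, its $L^1_k$ norm at such a time is at most one. It is therefore global.

Conversely, suppose that all $H^1$ data give global strong solutions. By \cite[Theorem 1.20]{Tao}, there is then a nondecreasing function $\Phi$ such that
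\[
\sup_{t\ge0}\|u(t)\|_{H^1}\le\Phi(\|u(0)\|_{H^1})
\]
for all these solutions. Let $u_0$ be admissible in $(\mathrm N_R)$. Since $|u_0|\le1$, its solution exists and is bounded by a fixed constant on a fixed interval $[0,\tau]$. The energy equality provides $t'\le\tau/2$ with $\|u(t')\|_{H^1}\le C_R$. So $u$ is global, and $\|u(t)\|_{H^1}\le\Phi(C_R)$ for $t\ge\tau/2$. Local smoothing from $H^1$ to $L^\infty$ now bounds $u$ for $t\ge\tau$ in terms of $R$. This is $(\mathrm N_R)$.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:lin}}

Since $\FP G=0$, the coercivity in \eqref{eq:coll} gives
\[
\frac d{dt}\|\varphi\|_X^2+c\|\varphi^\perp\|_Y^2\le C\|G\|_{Y'}^2 .
\]
The thirteen-moment construction in \cite{Str} and \cite[Section 5.3]{DSU} provides a real quadratic form $\mathcal I_k$ in finitely many Gaussian moments of $\varphi$. It satisfies, uniformly in $k$,
\[
|\mathcal I_k(\varphi)|\le C\|\varphi\|_X^2,\qquad
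\frac d{dt}\mathcal I_k(\varphi)+c\,\omega_1^2\|\FP\varphi\|_X^2\le C\|\varphi^\perp\|_Y^2+C\|G\|_{Y'}^2 .
\]
For a small $\lambda>0$, the functional $\mathcal J=\|\varphi\|_X^2+\lambda\mathcal I_k(\varphi)$ is comparable to $\|\varphi\|_X^2$, and
\[
\frac d{dt}\mathcal J+c\big(\|\varphi^\perp\|_Y^2+\omega_1^2\|\FP\varphi\|_X^2\big)\le C\|G\|_{Y'}^2 .
\]
Integration gives the first assertion. Since $Y\subset X$, the dissipation is at least $c\,\omega_1^2\mathcal J$, which gives the second. By density, these estimates also define the mild solution in $C(I;X)\cap L^2(I;Y)$ for every source $G\in L^2(I;Y')$ with $\FP G=0$. \qed

\subsection{Proof of Lemma \ref{lem:local}}

On $[0,T]$ we have $\|f\|_{L^1_kL^2_IY}\lesssim(1+T)^{1/2}\CE_1(f)$. Let $\mathcal Tf$ solve the linear equation with datum $f_0$ and source $\Gamma(f,f)$. By Lemma \ref{lem:lin} and \eqref{eq:tri},
\begin{align*}
\CE_q(\mathcal Tf)&\lesssim\|f_0\|_{L^q_k}+(1+T)^{1/2}\CE_q(f)\CE_1(f),\\
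\CE_1(\mathcal Tf-\mathcal Tg)&\lesssim(1+T)^{1/2}\big(\CE_1(f)+\CE_1(g)\big)\CE_1(f-g).
\end{align*}
For small $\eps_*$, the iterates $\mathcal T^j0$ converge in $\CE_1$. They also remain bounded in $\CE_q$ by $C\|f_0\|_{L^q_k}$. This proves existence, the estimates, and Lipschitz dependence on $f_0$ in $L^1_k$.

Let $f$ be this solution, and let $g$ be any other solution with the same datum. On an interval $J$ at whose left endpoint they agree,
\[
\CE_1(f-g)\lesssim\big(\|g\|_{L^1_kL^2_JY}+(1+T)^{1/2}\|f\|_{L^1_kL^\infty_JX}\big)\CE_1(f-g).
\]
The second term in parentheses is $O(\eps_*)$. By dominated convergence, the first is small if $J$ is short. Hence $f=g$.

Non-negativity is not used in our estimates. For data in $L^1_k\cap L^\infty_k$ it is proved in \cite[Section 5.2]{DSU}. That argument is local in time and is unchanged when a space direction is periodic or absent. For general $f_0\in L^1_k$, multiply $f_0$ by $\chi(|x|/\ell)$, with $x$ restricted to the unbounded directions. This preserves $F_0\ge0$ and gives data in $L^1_k\cap L^\infty_k$ that converge to $f_0$ in $L^1_k$ as $\ell\to\infty$. Lipschitz dependence completes the proof. \qed

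\end{document}
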